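\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Galois groups of maximal unramified extensions]{A short proof of the Liu--Wood--Zureick-Brown theorems on maximal unramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

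\begin{document}

\begin{abstract}
Liu, Wood, and Zureick-Brown constructed a random profinite group with an action of a finite group $\Gamma$. They showed that its moments agree, for large $q$, with those of the Galois groups of maximal unramified extensions of totally real $\Gamma$-extensions of $\F_q(t)$. We give short proofs of both results. In Part I, we obtain the random group from Markov's inequality and one cancellation in an inclusion--exclusion formula. In Part II, we compare the Frobenius-fixed components of two Hurwitz spaces by splitting an abelian group and applying the transfer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Cohen--Lenstra--Martinet heuristics predict the distribution of the class group of a random Galois extension with a given group $\Gamma$. Liu, Wood, and Zureick-Brown \cite{LWZB} extended the prediction to the Galois group of the maximal unramified extension, away from certain bad primes. Their paper has two main theorems. One says that a model given by random generators and relations has a limiting distribution. The other says that this distribution has the moments that one finds over $\F_q(t)$ when $q$ is large.

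The original proofs compute the objects involved quite explicitly. For the first theorem these are the multiplicities of the irreducible factors of a group of relations. For the second they are the components of Hurwitz spaces, described through Schur covering groups. In this paper we prove both theorems without either computation.

\subsection{Main results}
Fix a finite group $\Gamma$. By a \emph{$\Gamma$-group} we mean a profinite group of order prime to $|\Gamma|$ with a continuous action of $\Gamma$. For an element $x$ of such a group, let $\partial x$ be the function $\gamma\mapsto x^{-1}\gamma(x)$ on $\Gamma$. The group is \emph{admissible} if the values of these functions generate it topologically.

Let $F_n$ be the free pro-prime-to-$|\Gamma|$ group on the symbols $\gamma(x_i)$, for $\gamma\in\Gamma$ and $1\le i\le n$. Let $\cF_n$ be the closed subgroup generated by the values of $\partial x_1,\dots,\partial x_n$. Take independent Haar random $s_1,\dots,s_{n+1}\in\cF_n$, and let $X_n$ be the quotient of $\cF_n$ by the closed normal subgroup generated by the values of $\partial s_1,\dots,\partial s_{n+1}$. It is a random point of the space $\cP$ of admissible $\Gamma$-groups recalled in Section~\ref{S:notation}.

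\begin{theorem}[{\cite[Theorem 1.2]{LWZB}}]\label{T:group}
The distributions of the $X_n$ converge weakly to a Borel probability measure $\mu_\Gamma$ on $\cP$.
\end{theorem}

Let $q$ be a prime power prime to $|\Gamma|$. A \emph{$\Gamma$-extension} is a Galois extension $K/\F_q(t)$ with an identification of its Galois group with $\Gamma$. Let $E(q,n)$ be the set of isomorphism classes of $\Gamma$-extensions that split completely at $\infty$ and have branch locus of degree $n$, so that the radical of the discriminant has norm $q^n$. Let $K^\#$ be the maximal unramified extension of $K$ that splits completely above $\infty$ and has Galois group of order prime to $q(q-1)|\Gamma|$. A section of $\Gal(K^\#/\F_q(t))\to\Gamma$ makes $\Gal(K^\#/K)$ a $\Gamma$-group. For a finite $\Gamma$-group $H$, put
\[
R_H(b,q)=\frac{\sum_{n\le b}\sum_{K\in E(q,n)}|\Sur_\Gamma(\Gal(K^\#/K),H)|}{\sum_{n\le b}|E(q,n)|}.
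\]

\begin{theorem}[{\cite[Theorem 1.4]{LWZB}}]\label{T:FF}
For every finite admissible $\Gamma$-group $H$, we have
\begin{equation}\label{E:moment}
\int_{\cP}|\Sur_\Gamma(X,H)|\,d\mu_\Gamma(X)=\frac1{[H:H^\Gamma]},
\end{equation}
and as $b\to\infty$,
\begin{equation}\label{E:FF}
\limsup_{\substack{q\to\infty\\ (q,|\Gamma||H|)=(q-1,|H|)=1}}\left|R_H(b,q)-\frac1{[H:H^\Gamma]}\right|=O_{\Gamma,H}(1/b).
\end{equation}
\end{theorem}

In \cite{LWZB}, statement \eqref{E:FF} is written as an iterated limit $\lim_b\lim_q$, and the proof there establishes \eqref{E:FF}. The theorem has to be read in this way, because the inner limit does not always exist (Remark~\ref{R:inner}). That paper also gives a product formula for the measures of basic open sets. The formula is not part of either theorem and we do not reprove it. We obtain these measures as absolutely convergent series \eqref{E:series}.

\subsection{Previous work}
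The original proof of Theorem~\ref{T:group} builds on Liu and Wood \cite{LW}. Sawin \cite{Saw} showed that the moments determine $\mu_\Gamma$. Sawin and Wood \cite{SW22} then proved a general theorem that constructs such measures from their moments, which gives a second route to Theorem~\ref{T:group}. They use the structure of complemented modular lattices to evaluate a M\"obius function, and they exchange limits and sums by induction along a chain of formations. Our Proposition~\ref{P:moments} is a special case of their theorem, and the identity in Lemma~\ref{L:inversion} is their inversion formula. Our contribution in Part I is the short proof. The cancellation in it is Whitney's broken circuit argument \cite{Whi}. Passing moments to a limit by a second moment bound is standard, and is done for random groups by Pagano and Shusterman \cite[Section 4.1]{PS}.

The original proof of Theorem~\ref{T:FF} rests on the lifting invariant of Ellenberg, Venkatesh, and Westerland \cite{EVW12}, which extends ideas of Serre and Fried and was developed by Wood \cite{Woo}. Later work uses the same theory to allow roots of unity \cite{Liu,SW26} and to treat a fixed large $q$ \cite{LL}. The group $U$ and the invariant $\omega$ of Section~\ref{S:components} come from \cite{EVW12,Woo}. Lemma~\ref{L:stable} is the form given there of the theorem of Conway and Parker (see \cite[Appendix]{FV}), and Lemma~\ref{L:Galois} is a form of their description of the Galois action. We prove both lemmas here. The braid moves in the first proof are classical, and finite generation of rings of components has been used in \cite{EVW16,Seg}. The reduction to counting components follows the plan of \cite{LWZB}.

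\subsection{Methods and outline of the paper}
In Section~\ref{S:level}, we show that a group of bounded level has bounded order if it has few small quotients. Markov's inequality then rules out escape of mass. In Section~\ref{S:inversion}, we write each point probability as a linear combination of moments, and bound the sum of the absolute values of the coefficients by an exponential series. Abelian and non-abelian factors are never separated, and no value of a M\"obius function is needed. Theorem~\ref{T:group} and \eqref{E:moment} follow in Section~\ref{S:model}.

In Section~\ref{S:reduction}, we deduce \eqref{E:FF} from a count of points and a count of components. In Section~\ref{S:points}, we count points. Averaging over the position of $\infty$ lets us use the usual coarse Hurwitz scheme, so no pointed moduli space has to be constructed. In Section~\ref{S:components}, we count components. The main observation is that Galois acts on lifting invariants by a \emph{homomorphism} of abelian groups. The group of invariants for $H\rtimes\Gamma$ is the product of the group for $\Gamma$ and a group killed by $|H|$. Frobenius acts on the latter as the $q$th power, so that factor contributes exactly one fixed point.

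Apart from textbook material, we use the Schur--Zassenhaus theorem, the Weil and Lang--Weil estimates, and the general facts about Hurwitz schemes stated in Section~\ref{S:points}. No result of \cite{LWZB}, \cite{SW22}, or \cite{Woo} is used.

\subsection{Basic definitions and notation}\label{S:notation}
Maps of profinite groups are continuous. In Part I, all maps are $\Gamma$-equivariant, we omit the subscript $\Gamma$, and sums over groups are over isomorphism classes.

A \emph{cocycle} in a $\Gamma$-group $X$ is a function $f\colon\Gamma\to X$ with $f(\gamma\gamma')=f(\gamma)\gamma(f(\gamma'))$. Its values generate a $\Gamma$-stable subgroup. Cocycles correspond to sections of $X\rtimes\Gamma\to\Gamma$. By the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, all sections are conjugate under $X$, so the cocycles are exactly the functions $\partial x$. For finite $X$, their number is $y(X):=[X:X^\Gamma]$.

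A finite $\Gamma$-group has \emph{level $\ell$} if it is a $\Gamma$-quotient of a $\Gamma$-subgroup of a finite product of $\Gamma$-groups of order at most $\ell$. This class is closed under the three operations just named. Let $X^\ell$ be the inverse limit of the level $\ell$ quotients of $X$. The space $\cP$ consists of the isomorphism classes of admissible $X$ with every $X^\ell$ finite, and the sets $\{X\mid X^\ell\simeq H\}$ are a basis of its topology. (In \cite{LWZB} a level is generated by any finite set of finite $\Gamma$-groups. Our levels are cofinal among those, so the space is the same.)

\bigskip
\begin{center}{\bf Part I: The limiting random group}\end{center}

\section{Groups of bounded level}\label{S:level}

Fix $\ell$, and put $\theta(X)=\sum_{|A|\le\ell!}|\Sur(X,A)|$.

\begin{lemma}\label{L:level}
\begin{enumerate}
\item In a group of level $\ell$, minimal normal $\Gamma$-subgroups have order at most $\ell$, and maximal proper $\Gamma$-subgroups have index at most $\ell$.
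\item The group $F_d^\ell$ is finite for every $d$.
\item For each $s$, only finitely many groups $X$ of level $\ell$ have $\theta(X)\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A group $X$ of level $\ell$ has a series $1=N_0\le\dots\le N_k=X$ of normal $\Gamma$-subgroups with factors of order at most $\ell$, since this property passes to products, subgroups, and quotients. A minimal normal $\Gamma$-subgroup embeds in one of the factors. If $J$ is a maximal $\Gamma$-subgroup and $N_i$ is the first term not contained in $J$, then $N_iJ=X$, so $[X:J]\le[N_i:N_{i-1}]$.

(2) There are finitely many maps from $F_d$ to groups of order at most $\ell$, so the intersection of their kernels is open. By freeness, a map from $F_d$ to a group of level $\ell$ lifts to a product of groups of order at most $\ell$. It therefore kills that intersection.

(3) Let $\Phi$ be the intersection of the kernels of the surjections counted by $\theta(X)$. Its index is at most $d=(\ell!)^s$. By (1), the normal core of a maximal $\Gamma$-subgroup has index at most $\ell!$, so every maximal $\Gamma$-subgroup contains $\Phi$. A set of coset representatives for $\Phi$ thus lies in no maximal $\Gamma$-subgroup, and so generates $X$ as a $\Gamma$-group. Hence $X$ is a quotient of $F_d^\ell$.
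\end{proof}

\section{Convergence from moments}\label{S:inversion}

\begin{lemma}\label{L:inversion}
Let $H$ have level $\ell$. There are real numbers $\kappa_H(A)$, indexed by the groups $A$ of level $\ell$, such that $\sum_A|\kappa_H(A)|<\infty$ and, for all $X$ of level $\ell$,
\[
\mathbf 1_{X\simeq H}=\sum_A\kappa_H(A)\,|\Sur(X,A)|.
\]
\end{lemma}

\begin{proof}
For a surjection $\pi\colon A\to H$, let $\cM(\pi)$ be the set of maximal elements among the normal $\Gamma$-subgroups of $A$ properly contained in $\ker\pi$. It is empty exactly when $\pi$ is an isomorphism. Hence
\[
|\Aut(H)|\,\mathbf 1_{X\simeq H}=\sum_{\phi\in\Sur(X,H)}\ \sum_{S\subseteq\cM(\phi)}(-1)^{|S|}.
\]
We collect terms according to the quotient $A=X/\bigcap S$, where the empty intersection is $\ker\phi$. Each normal $\Gamma$-subgroup with quotient $A$ is the kernel of $|\Aut(A)|$ surjections. This gives the identity, with
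\[
\kappa_H(A)=\frac{\sum_{\pi\in\Sur(A,H)}\varepsilon(\pi)}{|\Aut(H)||\Aut(A)|},
\qquad
\varepsilon(\pi)=\sum_{S\subseteq\cM(\pi),\ \bigcap S=1}(-1)^{|S|}.
\]

To bound $\varepsilon(\pi)$, put a total order on $\cM(\pi)$. Call $M\in\cM(\pi)$ \emph{redundant} for $S$ if $M$ contains the intersection of the members of $S$ that strictly precede $M$. If some $M$ is redundant for $S$, take the first one, and add it to $S$ or remove it from $S$. This changes neither $\bigcap S$ nor the first redundant element, so such sets cancel in pairs.

In a surviving set $M_1<\dots<M_j$, no $M_i$ contains $M_1\cap\dots\cap M_{i-1}$. By maximality, $M_i\cdot(M_1\cap\dots\cap M_{i-1})=\ker\pi$. Since $\bigcap S=1$, induction gives
\begin{equation}\label{E:fiber}
A\xrightarrow{\ \sim\ }A/M_1\times_H\dots\times_HA/M_j.
\end{equation}
Let $D_j(A)$ be the set of tuples $(\pi,M_1,\dots,M_j)$ with $M_i\in\cM(\pi)$ that satisfy \eqref{E:fiber}. Each surviving set of size $j$ gives $j!$ such tuples.

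By Lemma~\ref{L:level}(1), $|A/M_i|\le\ell|H|$. So the extensions $A/M_i\to H$ belong to a finite list of isomorphism classes, of length $\tau$ depending only on $\ell$ and $H$. By \eqref{E:fiber}, these $j$ extensions determine $A$ and the $\Aut(A)$-orbit of the tuple. Therefore $\sum_A|D_j(A)|/|\Aut(A)|\le\tau^j$, and
\[
\sum_A|\kappa_H(A)|\le\sum_{j\ge0}\frac1{j!}\sum_A\frac{|D_j(A)|}{|\Aut(A)|}\le e^\tau.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:moments}
Let $\nu_n$ be probability measures on $\cP$. Suppose that, for every finite $\Gamma$-group $A$, the moment $\int|\Sur(X,A)|\,d\nu_n$ tends to a limit $M_A\le1$. Then the $\nu_n$ converge weakly to a probability measure $\nu$ with moments $M_A$. For $H$ of level $\ell$,
\begin{equation}\label{E:series}
\nu(X^\ell\simeq H)=\sum_{A\text{ of level }\ell}\kappa_H(A)M_A.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ell$, and let $\cP_\ell$ be the countable set of admissible groups of level $\ell$. Since $\theta(X^\ell)\le\theta(X)$, the expectation of $\theta(X^\ell)$ under $\nu_n$ stays bounded as $n\to\infty$. By Markov's inequality and Lemma~\ref{L:level}(3), the laws of $X^\ell$ on $\cP_\ell$ are tight. Let $\lambda$ be the limit of a convergent subsequence, which is a probability measure.

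For $A$ of level $\ell$ we have $\Sur(X^\ell,A)=\Sur(X,A)$ and
\[
|\Sur(X,A)|^2\le|\Hom(X,A\times A)|=\sum_{A'\le A\times A}|\Sur(X,A')|,
\]
where the sum is over $\Gamma$-subgroups. The right side has bounded expectation, so $|\Sur(X,A)|$ is uniformly integrable, and $\lambda$ has $A$-moment $M_A$. Integrating Lemma~\ref{L:inversion}, which is allowed since $\sum_A|\kappa_H(A)|M_A<\infty$, shows that $\lambda(H)$ is the right side of \eqref{E:series}. Thus $\lambda$ does not depend on the subsequence, and the laws of $X^\ell$ converge. The limits for different $\ell$ are compatible, so Kolmogorov's theorem gives a probability measure $\nu$ on $\varprojlim\cP_\ell$.

This inverse limit is $\cP$. Indeed, given a compatible sequence $(H_\ell)$, choose isomorphisms $H_{\ell+1}^\ell\simeq H_\ell$. The resulting limit $X=\varprojlim H_\ell$ is admissible and has $X^\ell=H_\ell$. If $X'$ is another such group, the finite non-empty sets of isomorphisms $X^\ell\to X'^\ell$ form an inverse system, so $X\simeq X'$.

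Finally, an open set $O\subseteq\cP$ is an increasing union of sets that each depend on only one level. Hence $\liminf\nu_n(O)\ge\nu(O)$, which is weak convergence.
\end{proof}

\section{Moments of the model}\label{S:model}

\begin{proof}[Proof of Theorem~\ref{T:group} and \eqref{E:moment}]
The $\partial x_i$ are cocycles with values in $\cF_n$, so they have the form $\partial x_i'$ with $x_i'\in\cF_n$. Thus $\cF_n$ is admissible. It is finitely generated, so $\cF_n^\ell$ is finite by Lemma~\ref{L:level}(2). Hence $X_n\in\cP$, and $X_n^\ell$ depends only on the images of the $s_j$ in a finite group.

Let $A$ be a finite $\Gamma$-group. A map $\cF_n\to A$ is determined by the images of the $n$ cocycles $\partial x_i$. Every tuple $(\partial a_1,\dots,\partial a_n)$ occurs, by restricting the map $F_n\to A$ with $x_i\mapsto a_i$. So $|\Hom(\cF_n,A)|=y(A)^n$.

If $A$ is not admissible, then $\Sur(X_n,A)$ is empty. If $A$ is admissible, the values of its cocycles generate it, so $y(A')<y(A)$ for each proper $\Gamma$-subgroup $A'$. It follows that $|\Sur(\cF_n,A)|\sim y(A)^n$. A surjection $\phi\colon\cF_n\to A$ factors through $X_n$ exactly when $\phi(s_j)\in A^\Gamma$ for all $j$, which has probability $y(A)^{-n-1}$. Therefore $\E|\Sur(X_n,A)|\to1/y(A)$, and Proposition~\ref{P:moments} applies.
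\end{proof}

\bigskip
\begin{center}{\bf Part II: Counting extensions of $\F_q(t)$}\end{center}

\section{Reduction to counting components}\label{S:reduction}

If $\Gamma=1$, then $H=1$ and \eqref{E:FF} is trivial, so we assume $\Gamma\ne1$. Fix a finite admissible $H$. Put $G=H\rtimes\Gamma$ and $r=|\Gamma|$, and let $c$ be the set of non-trivial elements of $G$ of order prime to $|H|$. Every construction made for $G$ also applies to $\Gamma$, which is the case $H=1$. Implied constants may always depend on $\Gamma$ and $H$.

By the Schur--Zassenhaus theorem, each element of $c$ is $H$-conjugate to its image in $\Gamma$. So $g^r=1$ for $g\in c$, and the conjugacy classes in $c$ correspond to the non-trivial conjugacy classes of $\Gamma$. We write $I$ for this common set of classes. The subgroup generated by $c$ contains $\Gamma$ and all $h^{-1}\gamma h\gamma^{-1}=h^{-1}\gamma(h)$, so it is $G$.

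Let $q$ be as in \eqref{E:FF}, and let $\cG$ be the absolute Galois group of $\F_q(t)$. Let $N_G(q,n)$ be the number of surjections $\psi\colon\cG\to G$ that split completely at $\infty$, have branch locus of degree $n$, and have all non-trivial inertia groups generated by elements of $c$. Since the ramification is tame, the last condition says that the inertia groups meet $H$ trivially.

\begin{lemma}\label{L:reduction}
We have
$\displaystyle R_H(b,q)=\frac1{y(H)}\cdot\frac{\sum_{n\le b}N_G(q,n)}{\sum_{n\le b}N_\Gamma(q,n)}$.
\end{lemma}

\begin{proof}
Every class in $E(q,n)$ comes from the same number of surjections $\rho\colon\cG\to\Gamma$, so we may average over $\rho$. Fix $\rho$, with field $K$, and write $\Gal(K^\#/\F_q(t))=X\rtimes\Gamma$. Since $|H|$ is prime to $q(q-1)r$, a surjection $\psi$ lifting $\rho$ is counted by $N_G(q,n)$ exactly when it factors through $X\rtimes\Gamma$. Its restriction to $\Gamma$ is then one of the $y(H)$ sections of $G\to\Gamma$, and conjugation by $H$ permutes these transitively. The lifts that restrict to the standard section correspond to $\Sur_\Gamma(X,H)$. So $\rho$ has $y(H)|\Sur_\Gamma(X,H)|$ lifts.
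\end{proof}

For $n\ge3$, let $\cH_{G,n}$ be the Hurwitz scheme of connected $G$-covers of $\PP^1$ with $n$ branch points and inertia generated by elements of $c$ (see Section~\ref{S:points}). For $\sigma\in\Gal(\overline\Q/\Q)$, let $\pi_G(\sigma,n)$ be the number of components of $\cH_{G,n}\otimes\overline\Q$ fixed by $\sigma$. Let $\chi(\sigma)\in\widehat\Z^\times$ be the cyclotomic character. For $q$ a power of $p$, choose $\sigma_q$ in a decomposition group at $p$ that induces $x\mapsto x^q$ on $\overline\F_p$. Then $\chi(\sigma_q)\equiv q\pmod{|G|}$.

We will prove the following two results in Sections~\ref{S:points} and~\ref{S:components}.

\begin{proposition}\label{P:points}
For all $n$ we have $N_G(q,n)\le|G|^nq^n$. For $n\ge3$,
\[
N_G(q,n)=\pi_G(\sigma_q,n)\,q^n\bigl(1+O_n(q^{-1/2})\bigr).
\]
\end{proposition}

\begin{proposition}\label{P:components}
Suppose that $\chi(\sigma)-1$ is a unit modulo $|H|$. For all sufficiently large $n$,
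\[
\pi_G(\sigma,n)=\pi_\Gamma(\sigma,n)\bigl(1+O(1/n)\bigr),
\]
and $\pi_\Gamma(\sigma,n)>0$ if $r|I|$ divides $n$. The threshold for $n$ and the implied constant do not depend on $\sigma$.
\end{proposition}

\begin{proof}[Proof of \eqref{E:FF}]
Let $b$ be large. Given $q$, let $n$ be the largest integer at most $b$ with $\pi_\Gamma(\sigma_q,n)>0$. By Proposition~\ref{P:components}, $n>b-r|I|$, and $\pi_G(\sigma_q,\cdot)$ also vanishes on $(n,b]$. By Proposition~\ref{P:points}, the terms after the $n$th vanish in both sums of Lemma~\ref{L:reduction}, and the terms before it contribute $O_b(q^{n-1})$. Hence
\[
y(H)R_H(b,q)=\frac{\pi_G(\sigma_q,n)}{\pi_\Gamma(\sigma_q,n)}+O_b(q^{-1/2})=1+O(1/b)+O_b(q^{-1/2}).\qedhere
\]
\end{proof}

\section{Points of Hurwitz schemes}\label{S:points}

We use three standard facts, for $n\ge3$.

\smallskip
\noindent(H1) There is a scheme $\cH=\cH_{G,n}$, finite \'etale over the space of unordered $n$-tuples of distinct points of $\PP^1$ over $\Z[1/|G|]$, with the following property. For an algebraically closed field $k$ of characteristic not dividing $|G|$, the set $\cH(k)$ is the set of isomorphism classes of connected $G$-covers of $\PP^1_k$ with $n$ branch points and inertia generated by elements of $c$, compatibly with $\Aut(k)$. This is the coarse moduli scheme of \cite[Theorem 4.11]{RW}, on which the condition on inertia is open and closed.

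\smallskip
\noindent(H2) Taking branch cycles identifies the components of $\cH\otimes\overline\Q$ with the tuples $(g_1,\dots,g_n)\in c^n$ that generate $G$ and have product $1$, up to simultaneous conjugation and the braid moves $(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i)$. See \cite[Section 1]{FV}.

\smallskip
\noindent(H3) For $p\nmid|G|$, specialization identifies the components of $\cH\otimes\overline\F_p$ with those of $\cH\otimes\overline\Q$, equivariantly for the decomposition group. Indeed, (H1) gives an equivariant surjection from the first set to the second. The two sets have the same size by \cite[Lemma 7.6 and Proposition 7.7]{EVW16} in degree $0$: restrict to covers unbranched at $\infty$, order the branch points, and take $S_n$-invariants.

\begin{proof}[Proof of Proposition~\ref{P:points}]
Write $\cG=\cG^0\rtimes\widehat\Z$, where $\cG^0$ is the absolute Galois group of $\overline\F_q(t)$, and let $\varphi$ be the Frobenius generator of $\widehat\Z$. A surjection $\psi$ that splits at $\infty$ is surjective on $\cG^0$ and is determined by its restriction to $\cG^0$. There are at most $q^n$ possible branch loci, and the geometric tame fundamental group of the complement of each is generated by $n$ elements. This proves the first statement.

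Now let $n\ge3$. Let $\Psi$ be the set of homomorphisms $\cG\to G$ whose restriction to $\cG^0$ defines a point of $\cH(\overline\F_q)$. Such a point is a conjugacy class of $|G|/|Z(G)|$ surjections $\psi^0\colon\cG^0\to G$. It is defined over $\F_q$ exactly when some $g\in G$ satisfies $\psi^0(\varphi x\varphi^{-1})=g\psi^0(x)g^{-1}$ for all $x$. These $g$ then form a coset of $Z(G)$, and they are the possible values at $\varphi$ of an extension of $\psi^0$ to $\cG$. Thus $|\Psi|=|G|\cdot|\cH(\F_q)|$.

Each $\psi\in\Psi$ defines a geometrically connected curve of genus $O_n(1)$, which has $q+O_n(\sqrt q)$ rational points by Weil's bound. Apart from $O_n(1)$ ramified points, these are the points above the completely split $a\in\PP^1(\F_q)$, with $|G|$ above each. By the action of $\mathrm{PGL}_2(\F_q)$, the number of $\psi\in\Psi$ in which $a$ splits does not depend on $a$. For $a=\infty$ it is $N_G(q,n)$. Counting the pairs $(\psi,a)$ in two ways gives
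\[
(q+1)N_G(q,n)=|\cH(\F_q)|\bigl(q+O_n(\sqrt q)\bigr).
\]
The scheme $\cH$ is smooth of relative dimension $n$, so its rational points lie on Frobenius-fixed geometric components. By (H3) there are $\pi_G(\sigma_q,n)$ of these. Each has $q^n+O_n(q^{n-1/2})$ rational points by the Lang--Weil estimate \cite{LaW}, which is uniform over the fibers of the fixed scheme $\cH$.
\end{proof}

\section{Proof of Proposition~\ref{P:components}}\label{S:components}

\subsection{Components with many branch points of each type}
Let $W$ be the monoid, and $U$ the group, with generators $[g]$ for $g\in c$ and relations
\[
[g][h]=[ghg^{-1}][g].
\]
Elements of $W$ are braid orbits of tuples, and we call them \emph{words}. The subgroup of $G$ generated by the letters of a word is well defined, and we call the word \emph{generating} if this subgroup is $G$.

Let $u\mapsto\bar u$ be the map $U\to G$ with $[g]\mapsto g$, and let $V$ be its kernel. The relations give $u[h]u^{-1}=[\bar uh\bar u^{-1}]$, so $V$ is central. They also show that the abelianization of $U$ is the map $m\colon U\to\Z^I$ that counts the letters in each class. The \emph{degree} of $u$ is $\sum_im_i(u)$, and $m(u)\ge B$ means that every $m_i(u)$ is at least $B$.

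By (H2), a component $Z$ has an invariant $\omega(Z)=[g_1]\cdots[g_n]\in V$. It is unchanged by conjugating the tuple because $V$ is central. We write $m(Z)$ for $m(\omega(Z))$.

\begin{lemma}\label{L:stable}
The number of components with a given value of $m$ is $O(1)$. For $B$ sufficiently large, $\omega$ is a bijection from the components with $m(Z)\ge B$ to the elements $v\in V$ with $m(v)\ge B$.
\end{lemma}

\begin{proof}
The words $z_g=[g]^r$ are central in $W$, because $g^r=1$. Any letter of a word can be moved unchanged to the front, using $[g][h]=[h][h^{-1}gh]$. This has two consequences.

First, if $h$ is a letter of $w$, write $w=[h]w'$. Then $z_gw=[h]z_gw'=z_{hgh^{-1}}w$. So for generating $w$, the word $z_gw$ depends only on the class of $g$. For $a\in\Z_{\ge0}^I$, we may therefore write $z^aw$ for the product of $w$ with $a_i$ factors $z_g$ from each class $i$. In $U$, the element $z_g$ itself depends only on the class of $g$, so $z^a$ is defined there for all $a\in\Z^I$.

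Second, if $g$ occurs more than $r$ times in $w$, moving its first $r$ occurrences to the front gives $w=z_gw'$ with $g$ still a letter of $w'$. So every word is a product of some $z_g$ and a word $w_0$ of length at most $r|c|$ that generates the same subgroup. In particular, a generating word has the form $z^aw_0$, where $a$ is determined by $w_0$ and $m(w)=ra+m(w_0)$. This proves the first statement.

It also shows that the monoid algebra $\Q[W]$ is a finitely generated module over the polynomial ring on the $z_g$, and hence a Noetherian module. Put $\xi=\prod_{g\in c}z_g$, and choose $k$ at which the kernels of the powers of $\xi$ on $\Q[W]$ stabilize. Since $\xi$ is central and divisible by every generator, $U=W[\xi^{-1}]$. Two words with the same image in $U$ therefore become equal after multiplication by some power of $\xi$, and so after multiplication by $\xi^k$. It follows that $\xi^kW$ injects into $U$.

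Take $B\ge r|c|(k+1)$. A generating word $z^aw_0$ with $m\ge B$ has every $a_i\ge k|c|$, so it lies in $\xi^kW$. Such words therefore inject into $U$. Conversely, any $u\in U$ is a power of $\xi^{-1}$ times a generating word, so $u=z^aw_0$ with $a\in\Z^I$ and $w_0$ generating of length at most $r|c|$. If $m(u)\ge B$ then $a\ge0$, so $u$ comes from a generating word. Restricting to words with product $1$ gives the second statement.
\end{proof}

\subsection{The Galois action}
Fix $\sigma$ and put $\chi=\chi(\sigma)$. The group $U$ is finitely generated and has a central subgroup of finite index, so it embeds in its profinite completion $\widehat U$. The kernel $\widehat V$ of $\widehat U\to G$ is central. For $g\in c$, put
\[
\delta_g=[g^\chi][g]^{-\chi}\in\widehat V.
\]
Conjugating $g$ conjugates the central element $\delta_g$, so $\delta_g$ depends only on the class $i$ of $g$. We obtain a homomorphism
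\[
T\colon V\to\widehat V,\qquad T(v)=v^\chi\prod_{i\in I}\delta_i^{\,m_i(v)}.
\]
Directly from the definition, $T(z_g)=z_{g^\chi}$, and $m(T(v))$ is obtained from $m(v)$ by the permutation $i\mapsto i^\chi$ of $I$.

\begin{lemma}\label{L:Galois}
For every component $Z$, we have $\omega(\sigma^{-1}Z)=T(\omega(Z))$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the maximal extension of $\overline\Q(t)$ unramified outside $1,\dots,n,\infty$. By Riemann's existence theorem, $\Pi=\Gal(\Omega/\overline\Q(t))$ is free profinite on standard inertia generators $x_1,\dots,x_n$ at $1,\dots,n$, and $x_\infty=(x_1\cdots x_n)^{-1}$ generates an inertia group at $\infty$. Extend $\sigma$ to an automorphism of $\Omega$ fixing $t$, and let $\alpha$ be the automorphism of $\Pi$ that it induces by conjugation. The punctures are rational, and Galois acts on inertia through the cyclotomic character. So $\alpha(x_i)$ is conjugate to $x_i^\chi$ for every $i$, including $\infty$ (this is Fried's branch cycle argument \cite{Fri}). After changing the extension of $\sigma$ by an element of $\Pi$, we have
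\[
\alpha(x_1\cdots x_n)=(x_1\cdots x_n)^\chi.
\]

The component $Z$ contains a cover branched at $1,\dots,n$, given by a surjection $\phi\colon\Pi\to G$, and $\phi\alpha$ gives a point of $\sigma^{-1}Z$. Put $g_i=\phi(x_i)$, and lift $\phi$ to $\tilde\phi\colon\Pi\to\widehat U$ by $x_i\mapsto[g_i]$. If $\alpha(x_i)=\eta x_i^\chi\eta^{-1}$, then
\[
[\phi\alpha(x_i)]=\tilde\phi(\eta)\,[g_i^\chi]\,\tilde\phi(\eta)^{-1}=\tilde\phi(\alpha(x_i))\,\delta_{g_i}.
\]
Multiplying over $i=1,\dots,n$ gives $\omega(\sigma^{-1}Z)=\tilde\phi(x_1\cdots x_n)^\chi\prod_i\delta_{g_i}=T(\omega(Z))$.
\end{proof}

Let $L_G=\{v\in V\mid T(v)=v\}$, which is a subgroup of $V$. By Lemmas~\ref{L:stable} and~\ref{L:Galois}, a component fixed by $\sigma$ has invariant in $L_G$, and the converse holds when $m(Z)\ge B$.

\subsection{Comparison of $G$ and $\Gamma$}

\begin{lemma}\label{L:compare}
If $\chi-1$ is a unit modulo $|H|$, then there is an isomorphism $L_G\simeq L_\Gamma$ preserving $m$.
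\end{lemma}

\begin{proof}
The maps $\Gamma\to G\to\Gamma$ induce maps $U_\Gamma\to U_G\to U_\Gamma$, whose composite is the identity and which commute with $m$ and $T$. Hence $V_G=A\times V_\Gamma$, where $A=\ker(V_G\to V_\Gamma)$ lies in $\ker m=[U_G,U_G]$.

The preimage of $\Gamma$ in $U_G$ is $V_GU_\Gamma=A\times U_\Gamma$, and it has index $|H|$. The transfer to this subgroup, followed by projection to $A$, is a homomorphism $U_G\to A$. It sends the central element $a\in A$ to $a^{|H|}$. It also kills $[U_G,U_G]$, which contains $A$. Thus $A$ is killed by $|H|$.

Since $m(A)=0$, we have $T(av)=a^\chi T(v)$ for $a\in A$ and $v\in V_\Gamma$. So $av$ is fixed by $T$ exactly when $T(v)=v$ and $a^{\chi-1}=1$. The last condition forces $a=1$.
\end{proof}

\subsection{Counting fixed components}

\begin{proof}[Proof of Proposition~\ref{P:components}]
Take $B$ large enough for Lemma~\ref{L:stable} for both $G$ and $\Gamma$, and identify $L_G$ with $L=L_\Gamma$. Let $P(n)$ be the number of $v\in L$ of degree $n$ with $m(v)\ge B$.

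Suppose that $i\mapsto i^\chi$ has $d$ orbits on $I$, of sizes $e_1,\dots,e_d$. Let $\Lambda\subseteq\Z^I$ be the lattice of vectors that are constant on each orbit. It has coordinates $a_1,\dots,a_d$, in which the degree is $\sum_je_ja_j$. The group $L$ contains $z^a$ for every $a\in\Lambda$, so
\[
r\Lambda\subseteq m(L)\subseteq\Lambda.
\]
There are $O(n^{d-2})$ non-negative vectors in $\Lambda$ of degree $n$ with some coordinate less than $B$. (For $d=1$ and large $n$ there are none.) Each accounts for $O(1)$ components. Therefore
\begin{equation}\label{E:count}
\pi_G(\sigma,n)=P(n)+O(n^{d-2}),\qquad\pi_\Gamma(\sigma,n)=P(n)+O(n^{d-2}).
\end{equation}

If $L$ has no element of degree $n$, both counts are zero. Otherwise, start from a vector of degree $n$ in $m(L)$. For $j<d$, we can add any multiple of $re_d$ to $a_j$ and subtract the same multiple of $re_j$ from $a_d$, staying in $m(L)$ and in degree $n$. So $a_1,\dots,a_{d-1}$ can be chosen freely in the interval $[B,n/(2|I|)]$, subject to fixed residues modulo $re_d$. Each choice has $a_d\ge n/(2|I|)\ge B$ for large $n$. Hence $P(n)\gg n^{d-1}$, and \eqref{E:count} gives the comparison.

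Finally, $L$ has an element of degree $n$ whenever $r|I|$ divides $n$, namely $z^a$ with $a$ constant. All the constants are uniform in $\sigma$, since $B$ does not depend on $\sigma$ and $d,e_j\le|I|$.
\end{proof}

This completes the proof of Theorem~\ref{T:FF}.

\begin{remark}\label{R:inner}
The limit of $R_H(b,q)$ in $q$ need not exist. Take $\Gamma=\Z/4\Z$ acting non-trivially on $H=\Z/3\Z$, so that $G=S_3\times_{\Z/2\Z}\Z/4\Z$, and let $b\ge4$ be even. A component for $\Gamma$ is given by the multiplicities $(m_1,m_2,m_3)$ of $1,2,3$, subject to $4\mid m_1+2m_2+3m_3$ and $m_1+m_3>0$. If $q\equiv11\pmod{12}$, the fixed components of degree $b$ are those with $m_1=m_3$, and there are $b/2$ of them. If $q\equiv5\pmod{12}$, all are fixed, and there are more.

Lifting a tuple to $G$ means choosing $m_1+m_3$ transpositions that generate $S_3$ and have product $1$. This is impossible for $(1,b-2,1)$. In every other case the choices form one braid orbit, by Clebsch's theorem \cite{Cle}. Pure braids suffice here, since a braid move acts on transpositions in $S_3$ as its fourth power does. Thus $\pi_G=\pi_\Gamma-1$, and $R_H(b,q)$ tends to $\frac13(1-1/\pi_\Gamma)$ along each of the two progressions. These limits differ.
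\end{remark}

\end{document}
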